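# Mean-field large deviations from Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved a large deviation principle (LDP) for mean-field Gibbs measures whose many-body interactions are merely measurable. We give a short direct proof. If at most $N$ particles interact at a time, the free energy is a relative entropy with respect to the $N$-particle Gibbs measure. Hölder's inequality bounds exponential moments of the $n$-particle system by those of that same measure. The upper bound is then a Chernoff bound, and the lower bound follows from Jensen's inequality. The interaction is never approximated, and no large deviation theorem is used. The argument also replaces the exponential moment hypothesis by finiteness of a single partition function.

## 1. The theorem

Let $(S,\rho)$ be a complete separable metric space, and let $\mathcal M_1$ be its space of Borel probability measures with the weak topology. Fix $\alpha\in\mathcal M_1$; in [LW], $\alpha$ is the normalization of $e^{-V}m$. We write $\nu^n=\nu^{\otimes n}$ and $\nu(f)=\int f\,d\nu$, and we use the convention $0\cdot\infty=0$.

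Let $I_n^k$ be the set of ordered $k$-tuples of distinct elements of $\{1,\dots,n\}$. For $x\in S^n$ and $f:S^k\to(-\infty,\infty]$, put
$$
L_n=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad
U_n(f)=\frac1{|I_n^k|}\sum_{\mathbf i\in I_n^k}f(x_{\mathbf i}),\qquad x_{\mathbf i}=(x_{i_1},\dots,x_{i_k}).
$$
Given symmetric measurable potentials $W^{(k)}:S^k\to(-\infty,\infty]$, $2\le k\le N$, define for $n\ge N$
$$
Q_n=\exp\Big(-n\sum_{k=2}^NU_n(W^{(k)})\Big)\alpha^n,\qquad Z_n=Q_n(S^n),\qquad P_n=Q_n/Z_n .
$$

For a probability measure $\mu$ and a finite measure $\gamma$, let $H(\mu|\gamma)=\int\log\frac{d\mu}{d\gamma}\,d\mu$ if $\mu\ll\gamma$, and $H(\mu|\gamma)=\infty$ otherwise. The negative part of the integrand is always $\mu$-integrable, since $t\log t\ge-1/e$.

Call $\nu\in\mathcal M_1$ *admissible* if $\nu\ll\alpha$ and $W^{(k),-}\in L^1(\nu^k)$ for all $k$. The free energy is
$$
H_W(\nu)=H(\nu|\alpha)+\sum_{k=2}^N\nu^k(W^{(k)})
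$$
for admissible $\nu$, and $H_W(\nu)=\infty$ otherwise.

**Assumption (A1).** For all $k$ and all $\lambda>0$, $\alpha^k(e^{\lambda W^{(k),-}})<\infty$. Moreover, some $\nu_0\in\mathcal M_1$ satisfies $H(\nu_0|\alpha)<\infty$ and $\nu_0^k(W^{(k),+})<\infty$ for all $k$.

The assumption in [LW] has to be read in this way, with one $\nu_0$ for all $k$: the conclusion $\inf H_W<\infty$ itself implies that such a $\nu_0$ exists.

For $p\ge1$ and $x_0\in S$, put $\psi=\rho(\cdot,x_0)^p$. Let $\mathcal M_1^p=\{\nu:\nu(\psi)<\infty\}$, equipped with the $p$-Wasserstein metric. All LDPs have speed $n$.

**Theorem A** (Liu–Wu [LW]). *Assume (A1).*

1. *$H_W$ has compact sublevel sets, and $\inf H_W$ is finite.*
2. *The laws $P_n(L_n\in\cdot)$ satisfy the LDP on $\mathcal M_1$ with good rate function $I_W=H_W-\inf H_W$.*
3. *For every admissible $\nu$, $\ I_W(\nu)=\lim_n\frac1nH(\nu^n|P_n)$.*
4. *If $\alpha(e^{\lambda\psi})<\infty$ for all $\lambda>0$, the LDP also holds on $\mathcal M_1^p$.*

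Parts 1–3 are the main theorem of [LW], and part 4 is its Wasserstein companion. We prove all four.

## 2. Previous work and what is new

For pair interactions, Léonard [L] proved the LDP under continuity and integrability assumptions. Dupuis, Laschos and Ramanan [DLR] treated lower semicontinuous interactions bounded below. Berman [Be] and García-Zelada [G] developed variational approaches to singular interactions, which pass to the limit in the entropy and energy of $n$-particle laws.

For measurable interactions, the proofs I know proceed by approximation. Liu and Wu use:

- de la Peña's decoupling inequality and an inductive estimate for decoupled sums;
- approximation of the potentials by bounded continuous functions;
- Sanov's theorem and the theorem on exponentially good approximations;
- Varadhan's lemma and a further truncation of the potentials;
- the law of large numbers for $U$-statistics;
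- for part 4, the Wasserstein version of Sanov's theorem [WWW].

The first item can be replaced by Hoeffding's block-averaging argument [H]. This gives the simplest earlier route I know, but it leaves the other items in place. Related approximation arguments appear in the work of Eichelsbacher and Schmock on $U$-empirical measures [ES], and in the extended Varadhan lemma of Hoeksema, Holding, Maurelli and Tse [HHMT].

**The proof below uses none of the listed items.** It works with the functional
$$
J(\nu)=\frac1N\,H(\nu^N|Q_N),
$$
which equals $H_W(\nu)$ under (A1). The interaction is now part of the reference measure. The Donsker–Varadhan formula supplies *continuous* test functions for any reference measure, so the regularity of the interaction plays no role. We obtain the following more general statement.

**Theorem B.** *Assume only that $Z_N<\infty$ and $J\not\equiv\infty$. Then $0<Z_n<\infty$ for all $n\ge N$, the function $J$ has compact sublevel sets, and*
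$$
\lim_n\tfrac1n\log Z_n=-\inf J\in\mathbb R .
$$
*The laws $P_n(L_n\in\cdot)$ satisfy the LDP on $\mathcal M_1$ with good rate function $J-\inf J$.*

*Let $\beta$ be the first marginal of $Q_N$. If $\beta(e^{\lambda\psi})<\infty$ for all $\lambda>0$, the LDP also holds on $\mathcal M_1^p$.*

The condition $Z_N<\infty$ is needed just to define $P_N$. The hypotheses are strictly weaker than (A1). For example, take $N=2$, Lebesgue measure on $[0,1]$, and $W^{(2)}(x,y)=b\log|x-y|$ off the diagonal, with $0<b<1/2$. Then $Z_2$ and $J(\alpha)$ are finite, but (A1) fails.

**Credit.** The lemma in §4 is a case of Finner's generalized Hölder inequality [F], and we prove it in full. Change of measure, Chernoff bounds and compact covering form the classical scheme for the theorems of Cramér and Sanov [DZ]. As I recall, [DLR] also expresses the pair free energy through an entropy of $\nu\otimes\nu$. The contribution here is the observation that Finner's inequality and entropy duality on $S^N$ match exactly, and so give the sharp upper bound directly. I could not search the literature, so the attributions and the comparison rest on the work I remember.

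## 3. Standard facts

We use Prokhorov's theorem, the portmanteau theorem, tightness of finite Borel measures on $S$, and weak continuity of $\nu\mapsto\nu^N$ [Bi]. We also use the ordinary law of large numbers: for i.i.d. samples from $\nu$, almost surely $L_n\to\nu$ weakly.

The Donsker–Varadhan formula [DE, Lemma 1.4.3] states that, for a probability measure $\mu$ and a nonzero finite measure $\gamma$ on a Polish space,
$$
H(\mu|\gamma)=\sup_{\varphi\in C_b}\big\{\mu(\varphi)-\log\gamma(e^\varphi)\big\}. \tag{1}
$$
It is usually stated for a probability measure $\gamma$; normalizing $\gamma$ changes both sides by the same constant. The supremum is the same over bounded measurable $\varphi$. By monotone convergence, every measurable $f$ with values in $[0,\infty]$ therefore satisfies
$$
\mu(f)\le H(\mu|\gamma)+\log\gamma(e^f). \tag{2}
$$

For the Wasserstein statement only, we use [V, Theorem 7.12]. If $\nu_j,\nu\in\mathcal M_1^p$ and $\nu_j\to\nu$ weakly, the following are equivalent: convergence in $\mathcal M_1^p$; convergence of $\nu_j(\psi)$ to $\nu(\psi)$; uniform integrability of $\psi$ under $(\nu_j)$.

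## 4. Proof of Theorem B

Define $W=\sum_{k=2}^NU_N(W^{(k)})$, a function on $S^N$. Any $k$ specified entries of a uniformly chosen element of $I_n^N$ form a uniform element of $I_n^k$. Hence
$$
Q_n=e^{-nU_n(W)}\alpha^n,\qquad Q_N=e^{-NW}\alpha^N .
$$

**Lemma.** *For all $n\ge N$ and all measurable $\varphi:S^N\to(-\infty,\infty]$,*
$$
\int e^{\frac nN U_n(\varphi)}\,dQ_n\le Q_N(e^\varphi)^{n/N}. \tag{3}
$$

*Proof.* Each index $j$ occurs in exactly $d=N|I_n^N|/n$ tuples $\mathbf i\in I_n^N$. Let $E_j$ denote integration of $x_j$ against $\alpha$. Suppose that each $u_{\mathbf i}:S^n\to[0,\infty]$ is measurable and depends only on $x_{\mathbf i}$. Then
$$
E_j\prod_{\mathbf i}u_{\mathbf i}^{1/d}\le\prod_{\mathbf i}(E_ju_{\mathbf i})^{1/d}.
$$
Indeed, Hölder's inequality applies to the $d$ factors whose tuple contains $j$, and the other factors do not depend on $x_j$. Each $E_ju_{\mathbf i}$ again depends only on $x_{\mathbf i}$, so we can apply this successively for $j=1,\dots,n$:
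$$
\int\prod_{\mathbf i}u_{\mathbf i}^{1/d}\,d\alpha^n\le\prod_{\mathbf i}\alpha^n(u_{\mathbf i})^{1/d}.
$$
With $u_{\mathbf i}=e^{\varphi(x_{\mathbf i})}e^{-NW(x_{\mathbf i})}$ this is (3), because $|I_n^N|/d=n/N$. ∎

Taking $\varphi=0$ gives $Z_n\le Z_N^{n/N}<\infty$. Also $Q_N\neq0$, since $J\not\equiv\infty$.

### Step 1. Compactness

Choose compact sets $C_1\subset C_2\subset\cdots$ with $\beta(S\setminus C_j)\le e^{-2j}$, and let $g=\sum_{j\ge1}1_{S\setminus C_j}$. Then $g$ is lower semicontinuous and $\{g\ge j\}=S\setminus C_j$. In particular, $M:=\beta(e^g)<\infty$.

The set
$$
K_b=\{\nu\in\mathcal M_1:\nu(g)\le b\}
$$
is closed, and its elements satisfy $\nu(S\setminus C_j)\le b/j$. It is therefore compact.

Apply (2) and (3) to $\varphi(x_1,\dots,x_N)=g(x_1)$, for which $U_n(\varphi)=L_n(g)$. With Markov's inequality, they give
$$
\nu(g)\le NJ(\nu)+\log M,\qquad Q_n(L_n\notin K_b)\le(Me^{-b})^{n/N}. \tag{4}
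$$
By (1), $J$ is a supremum of continuous functions, so its sublevel sets are closed. By (4), they are compact and $J$ is bounded below. Thus $\inf J$ is finite.

### Step 2. Upper bound

Let $F\subset\mathcal M_1$ be closed, and fix a real number $a<\inf_FJ$. For each $\nu\in F$, formula (1) provides $\varphi\in C_b(S^N)$ such that, after subtracting a constant,
$$
Q_N(e^\varphi)=1,\qquad \nu^N(\varphi)>Na .
$$
Thus $O_\nu=\{\mu:\mu^N(\varphi)>Na\}$ is an open neighborhood of $\nu$.

Among $N$ independent uniform indices in $\{1,\dots,n\}$, a repetition has probability at most $N^2/(2n)$. Consequently
$$
|U_n(\varphi)-L_n^{\otimes N}(\varphi)|\le N^2\|\varphi\|_\infty/n .
$$
On $\{L_n\in O_\nu\}$ we therefore have $\frac nNU_n(\varphi)\ge na-N\|\varphi\|_\infty$. Markov's inequality and (3) yield
$$
Q_n(L_n\in O_\nu)\le e^{N\|\varphi\|_\infty}e^{-na}.
$$

By (4), we can choose $b$ such that $Q_n(L_n\notin K_b)\le e^{-na}$ for all $n\ge N$. Cover the compact set $F\cap K_b$ by finitely many $O_\nu$. This gives $Q_n(L_n\in F)\le Ce^{-na}$, with $C$ independent of $n$. Letting $a\uparrow\inf_FJ$, we obtain
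$$
\limsup_n\tfrac1n\log Q_n(L_n\in F)\le-\inf_FJ. \tag{5}
$$

### Step 3. Lower bound

Let $G\subset\mathcal M_1$ be open, and let $\nu\in G$ satisfy $J(\nu)<\infty$. Since $\nu^N\ll Q_N$, we have $\nu=h\alpha$ for some density $h$, and $W$ is finite $\nu^N$-almost everywhere. The function
$$
\ell=\log\frac{d\nu^N}{dQ_N}=\sum_{j=1}^N\log h(x_j)+NW
$$
belongs to $L^1(\nu^N)$ and has integral $NJ(\nu)$. Moreover, $\nu^n$-almost everywhere,
$$
\frac nNU_n(\ell)=\sum_{j=1}^n\log h(x_j)+nU_n(W).
$$

Put $A_n=\{L_n\in G\}$ and $r_n=\nu^n(A_n)$. By the law of large numbers, $r_n\to1$. Whenever $r_n>0$,
$$
Q_n(A_n)\ge\int_{A_n}e^{-\frac nNU_n(\ell)}\,d\nu^n
\ge r_n\exp\Big(-\frac{n}{Nr_n}\int_{A_n}\ell(x_1,\dots,x_N)\,d\nu^n\Big). \tag{6}
$$
The first inequality discards the set where some $h(x_j)$ vanishes. The second is Jensen's inequality, together with the invariance of $A_n$ and $\nu^n$ under permutations of the coordinates.

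Since $\ell$ is a fixed integrable function and $r_n\to1$, the last integral tends to $NJ(\nu)$. Taking logarithms and optimizing over $\nu$ gives
$$
\liminf_n\tfrac1n\log Q_n(L_n\in G)\ge-\inf_GJ. \tag{7}
$$

### Step 4. Normalization

With $G=\mathcal M_1$ and any $\nu$ with $J(\nu)<\infty$, (6) gives $Z_n\ge e^{-nJ(\nu)}>0$ for every $n\ge N$. With $F=G=\mathcal M_1$, (5) and (7) give $\frac1n\log Z_n\to-\inf J$. Dividing $Q_n$ by $Z_n$ in (5) and (7) proves the LDP on $\mathcal M_1$.

### Step 5. The Wasserstein topology

Suppose that $\beta(e^{\lambda\psi})<\infty$ for all $\lambda>0$. It suffices to enlarge $g$. Choose $0<R_j\uparrow\infty$ with $\int_{\{\psi>R_j\}}e^{j\psi}\,d\beta\le2^{-j}$, and set
$$
g_1=\sum_{j\ge1}\psi\,1_{\{\psi>R_j\}}.
$$
This function is lower semicontinuous. It vanishes on $\{\psi\le R_1\}$ and equals $j\psi$ on $\{R_j<\psi\le R_{j+1}\}$. Hence $\beta(e^{g_1})\le Z_N+1$.

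Replace $g$ by $\max(g,g_1)$ in Step 1. Then $M$ remains finite, (4) still holds, and $K_b$ is still weakly compact. In addition,
$$
\int_{\{\psi>R_j\}}\psi\,d\nu\le b/j\qquad(\nu\in K_b),
$$
so $K_b$ is compact in $\mathcal M_1^p$. It follows that $J=\infty$ outside $\mathcal M_1^p$, and that its sublevel sets are compact in $\mathcal M_1^p$.

Step 2 now applies to every closed $F\subset\mathcal M_1^p$, because $F\cap K_b$ is compact. Step 3 applies to every open $G\subset\mathcal M_1^p$. Indeed, for $\nu\in\mathcal M_1^p$ the law of large numbers also gives $L_n(\psi)\to\nu(\psi)$, so $L_n\to\nu$ in $\mathcal M_1^p$ almost surely. Normalizing as in Step 4 completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

Assume (A1). Since $W^-\le\sum_kU_N(W^{(k),-})$, Hölder's inequality shows that $W^-$ has all exponential moments under $\alpha^N$. In particular $Z_N<\infty$, and by the lemma every $Q_n$ is finite. By Cauchy–Schwarz, every measurable $f\ge0$ on $S^N$ satisfies
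$$
Q_N(e^f)\le c\,\alpha^N(e^{2f})^{1/2},\qquad c=\alpha^N(e^{2NW^-})^{1/2}<\infty. \tag{8}
$$

**An entropy identity.** For admissible $\nu$ and all $n\ge N$,
$$
H(\nu^n|Q_n)=nH_W(\nu). \tag{9}
$$
If some $W^{(k)}$ is infinite on a set of positive $\nu^k$-measure, then $\nu^n\not\ll Q_n$ and both sides are $+\infty$. Otherwise $\nu^n\ll Q_n$, and $\nu^n$-almost everywhere
$$
\log\frac{d\nu^n}{dQ_n}=\sum_{j=1}^n\log\frac{d\nu}{d\alpha}(x_j)+n\sum_{k=2}^NU_n(W^{(k)}).
$$
Every term has an integrable negative part, so integrating term by term gives (9).

**The equality $J=H_W$.** For admissible $\nu$, this is (9) with $n=N$. Now let $\nu$ be any measure with $J(\nu)<\infty$. Then $\nu\ll\alpha$. Applying (2) and (8) with $\mu=\nu^N$, $\gamma=Q_N$ and $f=W^{(k),-}(x_1,\dots,x_k)$ shows that $\nu^k(W^{(k),-})<\infty$, so $\nu$ is admissible. Thus both functionals are $+\infty$ at every inadmissible measure, and $J=H_W$ everywhere.

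**Conclusion.** For the measure $\nu_0$ in (A1), inequality (2) gives
$$
\nu_0^k(W^{(k),-})\le kH(\nu_0|\alpha)+\log\alpha^k(e^{W^{(k),-}})<\infty .
$$
Hence $\nu_0$ is admissible and $J(\nu_0)=H_W(\nu_0)<\infty$. Theorem B applies and gives parts 1 and 2.

For admissible $\nu$, identity (9) gives
$$
\tfrac1nH(\nu^n|P_n)=H_W(\nu)+\tfrac1n\log Z_n\longrightarrow H_W(\nu)-\inf H_W,
$$
which is part 3.

Finally, under the hypothesis of part 4, inequality (8) with $f=\lambda\psi(x_1)$ gives $\beta(e^{\lambda\psi})<\infty$ for all $\lambda>0$. Part 4 follows from the last assertion of Theorem B. ∎

## References

The proofs rely only on the textbook facts in §3, from [Bi], [DE] and [V]. The other references are for credit and comparison.

- [Be] R. J. Berman, *On large deviations for Gibbs measures, mean energy and Gamma-convergence*, Constr. Approx. 48 (2018).
- [Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
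- [DE] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.
- [DLR] P. Dupuis, V. Laschos and K. Ramanan, *Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials*, Electron. J. Probab. 25 (2020).
- [DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [ES] P. Eichelsbacher and U. Schmock, *Large deviations of U-empirical measures in strong topologies and applications*, Ann. Inst. H. Poincaré Probab. Statist. 38 (2002).
- [F] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).
- [G] D. García-Zelada, *A large deviation principle for empirical measures on Polish spaces: application to singular Gibbs measures*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019).
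- [H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
- [HHMT] J. Hoeksema, T. Holding, M. Maurelli and O. Tse, *Large deviations for singularly interacting diffusions*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024).
- [L] C. Léonard, *Large deviations and law of large numbers for a mean field type interacting particle systems*, Stochastic Process. Appl. 25 (1987).
- [LW] W. Liu and L. Wu, *Large deviations for empirical measures of mean-field Gibbs measures*, arXiv (2018); Stochastic Process. Appl. 130 (2020).
- [V] C. Villani, *Topics in Optimal Transportation*, AMS, 2003.
- [WWW] R. Wang, X. Wang and L. Wu, *Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition*, Statist. Probab. Lett. 80 (2010).
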